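# The Armstrong–Stump–Thomas bijection and RSK: a proof by one counter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adenbaum and Elizalde proved that the Armstrong–Stump–Thomas bijection from antichains to noncrossing matchings is the Robinson–Schensted–Knuth correspondence on 321-avoiding permutations. We give a short proof from the definitions. The two algorithms keep the same counter. In one it counts letters waiting to be bumped, and in the other it counts vertices waiting to be matched. Its rises and falls determine both outputs.

## 1. The theorem

### Definitions

Let $S_n(321)$ be the set of permutations $\pi=\pi(1)\cdots\pi(n)$ with no decreasing subsequence of length three. Call the position $i$ and the letter $\pi(i)$ **high** if $\pi(i)>i$ (an excedance), and **low** otherwise. The map
$$\operatorname{Exc}(\pi)=\{[i,\pi(i)-1] : i\text{ is a high position}\}$$
is a standard bijection from $S_n(321)$ to the antichains of the root poset of type $A_{n-1}$. This poset consists of the intervals $[a,b]$ with $1\le a\le b\le n-1$, ordered by inclusion.

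**The Armstrong–Stump–Thomas map** [AST, §3.1]. Place $2n$ vertices clockwise on a circle in the order
$$1,2,\dots,n,-n,\dots,-2,-1. \tag{1}$$
Thus $-i$ is the vertex called $\bar\imath$ or $2n+1-i$ in [AE]. A vertex is **free** until it is matched. The matching $M_\pi=\operatorname{AST}(\operatorname{Exc}(\pi))$ is built in steps $i=1,\dots,n$:

- If position $i$ is high, join $\pi(i)$ to the nearest free vertex counterclockwise.
- If position $i$ is low, join $-i$ to the nearest free vertex clockwise.

**The RSK map.** Let $(P,Q)$ be the insertion and recording tableaux of $\pi$. We need only their top rows. When a letter $x$ is inserted, it replaces, or **bumps**, the least letter of the top row that exceeds $x$. If there is no such letter, $x$ is appended. So $j$ is outside the top row of $P$ exactly when $j$ is eventually bumped, and $i$ is outside the top row of $Q$ exactly when $\pi(i)$ bumps a letter.

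The word $\widehat{\operatorname{RSK}}(\pi)$ has $2n$ places, indexed in the order (1):

- Place $j$ holds $\mathsf u$ if $j$ is in the top row of $P$, and $\mathsf d$ otherwise.
- Place $-i$ holds $\mathsf d$ if $i$ is in the top row of $Q$, and $\mathsf u$ otherwise.

Finally, $\operatorname{Match}$ is the usual parenthesis-matching bijection from Dyck words to noncrossing perfect matchings. Its inverse writes $\mathsf u$ at the first end of each arc and $\mathsf d$ at the second.

**Theorem** (Adenbaum–Elizalde [AE, Theorem 5.2]). *For every $n\ge1$,*
$$\operatorname{AST}=\operatorname{Match}\circ\widehat{\operatorname{RSK}}\circ\operatorname{Exc}^{-1}.$$

The type $B_m$ map is by definition the restriction of $\operatorname{AST}$ to the mirror-symmetric antichains for $n=2m$. The identity therefore covers type $B$ as well.

### Earlier work

The proof in [AE] shows that a noncrossing matching is determined by the set of "bottoms" of its arcs, and then computes that set for both maps. The hard part is the RSK side, which uses:

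- a division of the tunnels of a Dyck path into five kinds;
- the correspondence of Elizalde and Pak between fixed points and centered tunnels [EP, Proposition 3];
- the proof of [EP, Lemma 6], a four-case comparison of path heights based on an auxiliary matching;
- the symmetry theorem $\operatorname{RSK}(\pi^{-1})=(Q,P)$.

Shigechi [Sh] gives a version of the identity in other conventions, describes $\widehat{\operatorname{RSK}}^{-1}$ by Dyck tilings, and extends the framework to rational Dyck paths. Related descriptions of Temperley–Lieb diagrams appear in [BCM, §5] and [LRSW, §2]. I know of no earlier proof simpler than that of [AE].

### What is new

The contribution is the proof in Section 2. It identifies one recurrence obeyed by both algorithms, and checks it for each by an induction with two cases. It needs none of the four ingredients above and no uniqueness lemma for bottoms. Fixed points need no separate treatment. It uses no theorem about RSK, not even that $P$ has at most two rows, and no theorem about $\operatorname{AST}$ or rowmotion.

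Two elementary observations are borrowed and reproved. That every bump is of a high letter by a low one appears in [EP]. The pigeonhole bound on the search for a free vertex appears in [AE, Lemma 5.4].

Section 3 is not needed for the theorem. It gives short proofs of the central symmetry and homomesy theorems of [AE].

## 2. The proof

Fix $\pi\in S_n(321)$. Suppose $\pi(i)$ has $a$ smaller letters after it and $b$ larger letters before it. Counting the letters less than $\pi(i)$ gives $\pi(i)-1=(i-1-b)+a$. Since $\pi$ avoids 321, we have
$$a-b=\pi(i)-i,\qquad ab=0. \tag{2}$$
This gives two facts.

**(H)** A high letter $\pi(i)$ exceeds all earlier letters, and exactly $\pi(i)-i$ later letters are smaller than it.

**(L)** A low letter is smaller than all later letters.

Define a counter by $c_0=0$ and
$$
c_i=\begin{cases}
c_{i-1}+1 & \text{if position $i$ is high and } c_{i-1}<\pi(i)-i,\\
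c_{i-1}-1 & \text{if position $i$ is low and } c_{i-1}>0,\\
c_{i-1} & \text{otherwise.}
\end{cases}
$$
Call $i$ a **rise** in the first case and a **fall** in the second.

**Lemma 1.** *The letter $\pi(i)$ is eventually bumped if and only if $i$ is a rise. It bumps a letter if and only if $i$ is a fall.*

*Proof.* Call a letter **pending** if it is currently in the top row and will be bumped later. We prove the lemma by induction on $i$, together with the claim that exactly $c_i$ letters are pending after $i$ insertions. The claim holds for $i=0$.

Put $x=\pi(i)$, and let $Z$ be the set of $c_{i-1}$ letters pending just before $x$ is inserted.

*Suppose $x$ is low.* By (L), $x$ is never bumped. If $x$ bumps a letter, that letter is in $Z$. Conversely, any $z\in Z$ exceeds the letter that will bump it, and that letter is at least $x$ by (L). Then $z>x$, so $x$ bumps something. Thus $x$ bumps a letter if and only if $c_{i-1}>0$.

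*Suppose $x$ is high.* By (H), $x$ bumps nothing, and the set $Y$ of later letters smaller than $x$ has $x-i$ elements. The letters of $Z$ are smaller than $x$, so they are bumped by distinct elements of $Y$. If $x$ is also bumped, this takes one more element of $Y$, so $|Z|<|Y|$.

If $x$ is never bumped, each $y\in Y$ finds $x$ in the row and so bumps some $z<x$. This $z$ is high by (L), hence precedes $x$ in $\pi$ by (H), and hence lies in $Z$. So $|Z|\ge|Y|$. Thus $x$ is eventually bumped if and only if $c_{i-1}<x-i$.

Inserting $x$ adds a pending letter if $x$ will be bumped, and removes one if $x$ bumps. The number of pending letters therefore becomes $c_i$. ∎

Now cut the circle between $n$ and $-n$ and straighten it to the line
$$-n,\dots,-1,1,\dots,n.$$
Clockwise becomes rightward. Put $m_i=\max\{\pi(1),\dots,\pi(i)\}$, so that $m_i\ge i$, and put $m_0=0$.

**Lemma 2.** *In the construction of $M_\pi$, no search for a free vertex crosses the cut. Step $i$ joins two positive vertices if and only if $i$ is a rise. It joins two negative vertices if and only if $i$ is a fall.*

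*Proof.* We use induction on $i$, together with the following claim: after step $i$, all matched vertices lie in $[-i,m_i]$, and exactly $c_i$ of the vertices $-i,\dots,-1$ are free. The claim holds for $i=0$. Just before step $i$, the vertex $-i$ is free and $2(i-1)$ vertices are matched. Put $x=\pi(i)$.

*Suppose $x$ is low.* The $2i-1$ vertices $v$ with $-i<v\le i$ are not all matched, so the rightward search from $-i$ stops at one of them. It stops at a negative vertex if and only if $c_{i-1}>0$. In that case the count in the claim drops by one, and otherwise it is unchanged.

*Suppose $x$ is high.* By (H), $x=m_i>m_{i-1}$, so $x$ is free. The $(i-1)+(x-1)$ vertices $v$ with $-i<v<x$ include all the matched ones. Hence exactly $x-i>0$ of them are free, and $c_{i-1}$ of these are negative. The leftward search from $x$ stops at the rightmost of these free vertices, which is positive if and only if $c_{i-1}<x-i$. Since $-i$ stays free, the count grows by one in that case, and otherwise it is unchanged.

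In both cases the new arc lies in $[-i,m_i]$ and the count becomes $c_i$. ∎

*Proof of the theorem.* When an arc is drawn, no free vertex lies between its ends, so no later arc crosses it. Thus $M_\pi$ is a noncrossing perfect matching. Read its Dyck word in the order (1).

Place $j>0$ holds $\mathsf d$ exactly when $j$ is joined to a smaller positive vertex. By Lemma 2, this means that $j=\pi(i)$ for a rise $i$. By Lemma 1, it means that $j$ is outside the top row of $P$.

Place $-i$ holds $\mathsf u$ exactly when $-i$ is joined to a negative vertex on its right. By Lemma 2, this means that $i$ is a fall. By Lemma 1, it means that $i$ is outside the top row of $Q$.

So the Dyck word of $M_\pi$ is $\widehat{\operatorname{RSK}}(\pi)$. ∎

**Example.** For $\pi=236145$ the two algorithms run as follows. Pending letters are bold.

| $i$ | $\pi(i)$ | top row | new arc | free among $-i,\dots,-1$ | $c_i$ |
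|---|---|---|---|---|---|
| 1 | 2 | **2** | $\{1,2\}$ | $-1$ | 1 |
| 2 | 3 | **2** 3 | $\{-1,3\}$ | $-2$ | 1 |
| 3 | 6 | **2** 3 **6** | $\{5,6\}$ | $-3,-2$ | 2 |
| 4 | 1 | 1 3 **6** | $\{-4,-3\}$ | $-2$ | 1 |
| 5 | 4 | 1 3 4 | $\{-5,-2\}$ | none | 0 |
| 6 | 5 | 1 3 4 5 | $\{-6,4\}$ | none | 0 |

The letters $2,6$ at the rises form the second row of $P$. The falls $4,5$ form the second row of $Q$.

**Remark.** For completeness, here is the standard reason that $\operatorname{Exc}$ is a bijection. Antichains are the families $\{[i_r,j_r-1]\}$ with $1\le i_r<j_r\le n$ and with both $(i_r)$ and $(j_r)$ strictly increasing. By (H) and (L), the high letters of $\pi$ increase, and so do the low letters. Hence $\operatorname{Exc}(\pi)$ is an antichain, and $\pi$ is determined by its sets of high positions and high letters.

Conversely, given an antichain, put $j_r$ in position $i_r$ and fill in the remaining letters in increasing order. The result is a union of two increasing sequences, so it avoids 321. Since $i_r<j_r$, each interval $[1,t]$ contains at least as many remaining letters as remaining positions. So all remaining positions are low.

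## 3. Two complements

### Central symmetry and type B

Define $\pi^*\in S_n(321)$ by $\pi^*(n+1-j)=n+1-i$ whenever $\pi(i)=j$. This is the inverse of the reverse-complement of $\pi$. The antichain $\operatorname{Exc}(\pi^*)$ is the mirror image of $\operatorname{Exc}(\pi)$ under $[a,b]\mapsto[n-b,n-a]$. Let $\tau$ be the half-turn of the circle, which exchanges $j$ and $-(n+1-j)$.

**Proposition 3** ([AE, Theorem 5.6]; see also [AST]). *We have $M_{\pi^*}=\tau M_\pi$. The map $\operatorname{Match}\circ\widehat{\operatorname{RSK}}$ restricts to a bijection from $\{\pi\in S_n(321):\pi=\pi^*\}$ to the centrally symmetric noncrossing matchings. For $n=2m$, the type $B_m$ map is a bijection onto these matchings.*

The proof in [AE] uses evacuation and jeu de taquin. We instead read the excedances off the matching, in the manner of [AE, Lemma 5.4].

*Proof.* Write $M(v)$ for the partner of $v$ in a matching $M$, and define subsets of $\{1,\dots,n\}$ by
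$$I(M)=\{i:|M(-i)|>i\},\qquad J(M)=\{j:|M(j)|<j\}.$$
In the proof of Lemma 2, a search starting at a high letter $x$ ends at a vertex $v$ with $|v|<x$. A search starting at $-i$ ends at a vertex $v$ with $-i<v\le i$. It follows that $j\in J(M_\pi)$ exactly when a search starts at $j$, and $i\in I(M_\pi)$ exactly when no search starts at $-i$.

So $I(M_\pi)$ is the set of high positions of $\pi$, and $J(M_\pi)$ is its set of high letters. These determine $\pi$, so $\pi\mapsto M_\pi$ is injective. It is bijective because $S_n(321)$ and the noncrossing perfect matchings on $2n$ points are both counted by the $n$th Catalan number.

Since $|\tau v|=n+1-|v|$, we have
$$I(\tau M)=n+1-J(M),\qquad J(\tau M)=n+1-I(M).$$
The permutation $\sigma$ with $M_\sigma=\tau M_\pi$ therefore has the same high positions and high letters as $\pi^*$, so $\sigma=\pi^*$. The remaining assertions follow by taking fixed points and applying the theorem. ∎

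### Homomesy

Rowmotion permutes the antichains, sending each to the set of minimal elements outside the order ideal it generates. Let $\rho$ be the map it induces on $S_n(321)$ through $\operatorname{Exc}$. Write $\operatorname{fp}$ and $\operatorname{exc}$ for the numbers of fixed points and excedances. With $\chi$ denoting an indicator, put
$$
\begin{aligned}
\ell_i(\pi)&=\chi(\pi^{-1}(i)\le i)+\chi(\pi(i)>i) &&(1\le i\le n),\\
h_i(\pi)&=\chi(\pi^{-1}(i+1)\le i)+\chi(\pi(i)>i) &&(1\le i<n).
\end{aligned}
$$

**Proposition 4** ([AE, Theorems 4.1–4.3]; the case of $h_i$ is due to [HJ]). *Each of $\operatorname{fp}$, $\ell_i$ and $h_i$ has average $1$ on every orbit of $\rho$.*

The proofs in [AE] invoke homomesy theorems from [AST] or [HJ]. These can be replaced by telescoping, as in the toggleability method [St, DHPP]. The description of $\rho$ that we derive also appears in [AE].

*Proof.* An interval $[a,b]$ lies in the ideal generated by $\operatorname{Exc}(\pi)$ exactly when $\pi(i)>b$ for some $i\le a$, that is, when $b<m_a$. The minimal intervals outside the ideal are therefore the $[a,m_a]$ with $1\le a<n$ and $m_a<m_{a+1}$.

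By (2), the left-to-right maxima of $\pi$ are the letters with $\pi(i)\ge i$. Let their positions be $1=i_1<\dots<i_r$, so that $\pi(i_r)=n$. We have shown that $\rho\pi$ has
$$\text{high positions } i_2-1,\dots,i_r-1\quad\text{and high letters } \pi(i_1)+1,\dots,\pi(i_{r-1})+1. \tag{3}$$
Since $r=\operatorname{exc}(\pi)+\operatorname{fp}(\pi)$, we obtain
$$\operatorname{fp}(\pi)=1+\operatorname{exc}(\rho\pi)-\operatorname{exc}(\pi).$$
Summing over an orbit shows that $\operatorname{fp}$ has average $1$.

On a fixed orbit, let $\alpha_i$, $\beta_i$ and $\varphi_i$ be the frequencies with which $i$ is a high position, a high letter and a fixed point. For $1\le i<n$, (3) gives $\alpha_i=\alpha_{i+1}+\varphi_{i+1}$ and $\beta_{i+1}=\beta_i+\varphi_i$. Hence
$$\alpha_i+\beta_i+\varphi_i=\alpha_i+\beta_{i+1}=\alpha_{i+1}+\beta_{i+1}+\varphi_{i+1}.$$
These three quantities are the averages of $\ell_i$, $h_i$ and $\ell_{i+1}$. Since $\ell_1$ is identically $1$, all the averages equal $1$. ∎

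## References

[AE] B. Adenbaum and S. Elizalde, *Rowmotion on 321-avoiding permutations*, Electron. J. Combin. 30(3) (2023), P3.5. Statement numbers follow arXiv:2212.11347.

[AST] D. Armstrong, C. Stump and H. Thomas, *A uniform bijection between nonnesting and noncrossing partitions*, Trans. Amer. Math. Soc. 365 (2013), 4121–4151.

[BCM] G. Benkart, S. Cho and D. Moon, *The combinatorics of $A_2$-webs*, Electron. J. Combin. 21(2) (2014), P2.25.

[DHPP] C. Defant, S. Hopkins, S. Poznanović and J. Propp, *Homomesy via toggleability statistics*, arXiv:2108.13227.

[EP] S. Elizalde and I. Pak, *Bijections for refined restricted permutations*, J. Combin. Theory Ser. A 105 (2004), 207–219.

[HJ] S. Hopkins and M. Joseph, *The birational Lalanne–Kreweras involution*, arXiv:2012.15795.

[LRSW] F. Lu, K. Ren, D. Shen and S. Wang, *%-immanants and Temperley–Lieb immanants*, arXiv:2303.17004.

[Sh] K. Shigechi, *Promotion and rowmotion in rational Catalan combinatorics*, arXiv:2603.17402.

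[St] J. Striker, *The toggle group, homomesy, and the Razumov–Stroganov correspondence*, Electron. J. Combin. 22(2) (2015), P2.57.
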